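\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mrO}{\mathrm{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\tilde G}
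\newcommand{\tB}{\tilde B}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\grp}[1]{\langle#1\rangle}

\begin{document}

\title{Steinberg sums and the ordinary weight conjecture for type $\mathsf A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Robinson's ordinary weight conjecture for all blocks of the finite special linear and unitary groups and their central quotients, at every non-defining prime. This includes the primes dividing the order of the centre. The proof uses the recently announced proof of the blockwise Alperin weight conjecture.
\end{abstract}

\tableofcontents

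\section{Introduction}

Robinson's ordinary weight conjecture \cite{Ro96,Ro04} predicts that
$$k_d(B)=w_d(B)$$
for every $\ell$-block $B$ of a finite group and every integer $d$. Here $k_d(B)$ is the number of irreducible characters of defect $d$ in $B$, and $w_d(B)$ is an alternating sum computed in normalizers of $\ell$-subgroups. Summing over $d$ gives a form of the Alperin weight conjecture, and the largest $d$ gives the Alperin--McKay conjecture. As a statement about all finite groups, it is equivalent to Dade's projective conjecture \cite{Da94,Ea04}.

Much is now known about these two consequences. Feng, Li and Zhang \cite{FLZ} established the inductive Alperin weight condition for type $\mathsf A$, and a recent preprint \cite{OAI} proves the blockwise Alperin weight conjecture for all finite groups. Ruhstorfer \cite{Ru25} proved the Alperin--McKay conjecture for the prime $2$. These results do not separate the characters of positive height according to their defects. Forms of the conjectures of Dade and Robinson have been verified for $\ell$-solvable groups (Robinson \cite{Ro00}), for symmetric groups and odd primes (Olsson--Uno \cite{OU95}), for general linear and unitary groups (An \cite{An05}), and for certain fusion systems attached to $\ell$-compact groups (Kessar--Malle--Semeraro \cite{KMS}). Rossi's approach to finite reductive groups \cite{Ros24} excludes the primes dividing the order of the centre. We know of no such result for special linear and unitary groups of arbitrary rank at these primes, which are also the difficult ones in \cite{FLZ}.

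Let $q$ be a prime power and $\eta=\pm1$. As usual, $\GL_n(-q)$ means $\GU_n(q)$, and similarly for $\SL_n(-q)$. Our main result is the following.

\begin{mainthm}\label{main}
Let $\ell$ be a prime not dividing $q$, and let $\SL_n(\eta q)\le H\le\GL_n(\eta q)$. Then the ordinary weight conjecture, in its projective form, holds for every $\ell$-block of $H$. In particular, the conjecture holds for every $\ell$-block of every central quotient of $H$, including $\PSL_n(q)$ and $\PSU_n(q)$.
\end{mainthm}

This falls short of Dade's conjecture for arbitrary finite groups. We do not treat field and graph automorphisms, so Theorem \ref{main} is not an inductive condition, and we do not treat the defining characteristic. The proof depends on the preprint \cite{OAI}, of which only the main statement is used.

The argument has three parts. First, the Alperin weight conjecture turns $w_d(B)$ into a sum over commuting pairs weighted by a Steinberg function, in the spirit of Kn\"orr and Robinson \cite{KR89}. Secondly, we sum the contributions of all iterated wreath products at once, without determining their characters. To do so we count solutions of a commutator equation in two ways, using Frobenius' formula in the relative form studied by Turaev \cite{Tu10} and the enumeration of coverings going back to Mednykh \cite{Me78}. What remains is a calculation in groups of symplectic type. Thirdly, we descend from $\GL_n(\eta q)$ to $H$ by means of an auxiliary semidirect product. This avoids the radical subgroups of $\SL_n(\eta q)$ altogether. We need only those of $\GL_n(\eta q)$, due to Alperin--Fong \cite{AF90} and An \cite{An92,An93,An94}, in the refined form of \cite[\S3]{FLZ}.

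\vspace{2ex}

The conjecture is recalled in \S\ref{sec:pre}, and wreath products are treated in \S\ref{sec:wr}. In \S\ref{sec:local} we compute the local contributions for $\GL_n(\eta q)$, and in \S\ref{sec:eq} we compare them with the irreducible characters. The proof of Theorem \ref{main} is completed in \S\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:pre}

Throughout, $\ell$ is a prime, $\nu$ is the $\ell$-adic valuation and $T$ is an indeterminate. For a finite group $X$ and $\chi\in\Irr(X)$, we write $d(\chi)=\nu(|X|/\chi(1))$ for the defect of $\chi$ and $\omega_\chi$ for its central character. The sets of linear characters and of defect zero characters are $\Lin(X)$ and $\dz(X)$. The product of the hook lengths of a partition $\lambda$ is $h(\lambda)$.

\subsection{Steinberg marks}

A \emph{chain} in $X$ is a sequence $\sigma=(Q_0<\dots<Q_r)$ of $\ell$-subgroups, and $|\sigma|=r$. The chains with $Q_0=Q$, counted with sign $(-1)^{|\sigma|}$, form a virtual $N_X(Q)$-set $\St_{X,Q}$. Let $U$ be a subgroup of a finite group containing $X$ as a normal subgroup. The \emph{mark} $\St_{X,Q}(U)$ is the signed number of these chains fixed by $U$. We put $\St_X=\St_{X,1}$.

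Two virtual sets with the same marks are equal in the Burnside ring. So any conjugation-invariant function of the stabilizer has the same sum over their orbits.

\begin{lem}\label{lem:st}
\begin{enumerate}[\rm(1)]
\item If $U$ normalizes $Q$, then $\St_{X,Q}(U)=\St_{N_X(Q)/Q}(U)$.
\item $\St_X(U)=0$ if $\mrO_\ell(X)\ne1$ or $\mrO_\ell(U)\cap X\neq1$. In particular, $\St_{X,Q}=0$ unless $Q$ is radical.
\item If $U$ normalizes $K\le X$ and $R$ is an $\ell$-subgroup of $K$, then $\sum_{Q\cap K=R}\St_{X,Q}(U)=\St_{K,R}(U)$.
\item If $U$ permutes the factors of $X=X_1\times\dots\times X_k$, then $\St_X(U)=\prod_i\St_{X_i}(N_U(X_i))$, where $i$ runs over representatives of the orbits.
\end{enumerate}
\end{lem}

\begin{proof}
For $U$-invariant $Q$, the number $-\St_{X,Q}(U)$ is the reduced Euler characteristic of the poset of $U$-invariant $\ell$-subgroups $P>Q$. We use Quillen's homotopy arguments \cite{Qu78}. Part (1) follows from the retraction $P\mapsto N_P(Q)$. Part (2) follows from the contraction $P\le PP_0\ge P_0$, where $P_0$ is the given normal $\ell$-subgroup. For (4), map $P$ to the product of its projections; the image poset is homotopy equivalent to the join of the posets for the orbits.

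The marks are characterized by the equations $\sum_{Q\ge Q_1}\St_{X,Q}(U)=1$ for all $U$-invariant $Q_1$. Taking $Q_1\le K$, we see that the left-hand sides in (3) satisfy these equations for $K$.
\end{proof}

\subsection{The ordinary weight conjecture}

Let $B$ be a union of blocks of $X$, with idempotent $1_B$, and let $z\in Z(X)$ be an $\ell$-element. For $U\le X$, let $\Irr(U,B)$ consist of those $\chi\in\Irr(U)$ for which $\omega_\chi$ takes a unit value on the truncation of $1_B$ to $U$. When $U$ is a chain stabilizer, these are the characters of the blocks inducing into $B$. If $Q\unlhd U$ is an $\ell$-subgroup, $\chi$ is called \emph{$Q$-projective} if $d(\chi)=d(\mu)$ for $\mu\in\Irr(Q)$ below $\chi$. Put
\begin{equation}\label{eq:def}
\bk(X,B)=\sum_{\chi\in\Irr(X,B)}\omega_\chi(z)T^{d(\chi)},\qquad
\bw(X,B)=\sum_{\sigma}(-1)^{|\sigma|}\sum_\chi\omega_\chi(z)T^{d(\chi)}.
\end{equation}
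In the second sum, $\sigma$ runs over the $X$-classes of chains whose first term $Q_0$ contains $z$, and $\chi$ runs over the $Q_0$-projective characters in $\Irr(X_\sigma,B)$. By Lemma \ref{lem:st}(2), only radical $Q_0$ contribute.

The \emph{ordinary weight conjecture} asserts that $\bk(X,B)=\bw(X,B)$ for $z=1$. Its \emph{projective form} asserts this for all $z$; equivalently, the counts agree above every character of $\mrO_\ell(Z(X))$. Normal chains may be used instead, as they define the same virtual sets.

We also need Robinson's second expression for $\bw$. A \emph{centric pair} of $B$ is a pair $(Q,\theta)$ in which $Q$ is an $\ell$-subgroup and $\theta\in\dz(QC_X(Q)/Q)$ is the canonical character of a Brauer pair of $B$. Its \emph{automizer} is $A=N_X(Q,\theta)/QC_X(Q)$. For $I\le A$, let $\hat I$ be the preimage of $I$ in $N_X(Q)/Q$. By \cite{Ro04} (see also \cite[\S2]{KLLS}),
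\begin{equation}\label{eq:fusion}
\bw(X,B)=\sum_{(Q,\theta)}\ \sum_{(\sigma,\mu)}(-1)^{|\sigma|}\,\omega_\mu(z)\,T^{d(\mu)}\,|\dz(\hat A_{\sigma,\mu}\mid\theta)|.
\end{equation}
Here $(Q,\theta)$ runs over the classes of centric pairs, and $(\sigma,\mu)$ over the $A$-orbits of pairs consisting of a chain in $A$ starting at $1$ and a character $\mu\in\Irr(Q)$. Only pairs with $\mrO_\ell(A)=1$ contribute, and for these $Q$ is radical.

\begin{thm}[\cite{OAI}]\label{thm:awc}
For every block of every finite group, the number of irreducible Brauer characters equals the number of conjugacy classes of weights.
\end{thm}

We use two known consequences. By \cite{KR89},
\begin{equation}\label{eq:KR}
|\dz(X)\cap\Irr(X,B)|=\sum_\sigma(-1)^{|\sigma|}|\Irr(X_\sigma,B)|,
\end{equation}
where $\sigma$ runs over the classes of chains starting at $1$. In particular, $|\dz(X)|=|X|^{-1}\sum_{ab=ba}\St_X(\grp{a,b})$. By \cite[Thm.~1.1]{KLLS}, together with Brauer's count of characters by subsections,
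\begin{equation}\label{eq:sum}
\bw(X,B)=\bk(X,B)\qquad\text{when } z=1\text{ and }T=1.
\end{equation}

\begin{lem}\label{lem:irr}
The contribution of each pair $(Q,\theta)$ to \eqref{eq:fusion} is unchanged if $\dz$ is replaced by $\Irr$.
\end{lem}

\begin{proof}
Fix $\mu$ and put $I=A_\mu$. As $\theta$ has defect zero, the characters over $\theta$ correspond, preserving defect zero, to the characters of a central $\ell'$-extension of $I$ over a linear character. The same holds for all subgroups of $I$. Apply \eqref{eq:KR} to the extension of each $I_\sigma$. The sum over $\sigma$ becomes the sum of the function $J\mapsto|\Irr(\hat J\mid\theta)|$ over the virtual $I$-set of pairs $(\sigma,\tau)$, where $\tau$ is a chain in $I_\sigma$ starting at $1$.

The mark of this set at $U\le I$ is $\sum_\tau(-1)^{|\tau|}\St_A(UP_\tau)$, where $\tau$ runs over the $U$-invariant chains in $I$ starting at $1$ and $P_\tau$ is the last term of $\tau$. By Lemma \ref{lem:st}(2), this equals $\St_A(U)$.
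\end{proof}

\subsection{Linear and unitary groups}\label{sub:gl}

Assume that $\ell\nmid q$, and write $\sq=\eta q$, $\tG=\GL_n(\sq)$ and $G=\SL_n(\sq)$. Let $F$ be the map $x\mapsto x^{\sq}$ on $\overline{\F}_q^\times$, and let $\fZ$ be its group of fixed points. Let $\cF$ be the set of $F$-orbits, and $\cF'$ the set of orbits of $\ell'$-elements. For $\Delta\in\cF$, put $d_\Delta=|\Delta|$. We identify $\fZ$ with $Z(\tG)$ and, by duality, with $\Irr(\tG/G)$. The following facts can be found in \cite{FS82,Br86} and \cite[\S2.C, \S5.A]{FLZ}.

The irreducible characters $\chi_{\bl}$ of $\tG$ are labelled by the partition-valued functions $\bl$ on $\cF$ with $\sum d_\Delta|\lambda_\Delta|=n$. Linear characters act on the labels by multiplication on $\cF$. We have
\begin{equation}\label{eq:hook}
d(\chi_{\bl})=\sum_{\Delta}\sum_h\nu(\sq^{d_\Delta h}-1),\qquad
\omega_{\chi_{\bl}}(z)=\prod_\Delta\omega_\Delta(z)^{|\lambda_\Delta|}.
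\end{equation}
Here $h$ runs over the hook lengths of $\lambda_\Delta$, and $\omega_\Delta$ is the restriction to $\fZ$ of a character, dual to an element of $\Delta$, of the cyclic torus of order $|\sq^{d_\Delta}-1|$.

Let $e$ be the order of $\sq$ modulo $\ell$. For $\Gamma\in\cF'$, let $e_\Gamma$ be the order of $\sq^{d_\Gamma}$ modulo $\ell$. Write $e_\Gamma d_\Gamma=m_\Gamma e\ell^{\alpha_\Gamma}$ with $\ell\nmid m_\Gamma$, and put $a_\Gamma=\nu(\sq^{e_\Gamma d_\Gamma}-1)$. We say that $\Delta$ \emph{lies over} $\Gamma$ if the $\ell'$-parts of its elements lie in $\Gamma$.

A block $\tB$ of $\tG$ is given by an $e_\Gamma$-core $\kappa_\Gamma$ and an integer $w_\Gamma\ge0$ for each $\Gamma\in\cF'$. It consists of the $\chi_{\bl}$ such that, for each $\Gamma$, the partition $\lambda_\Gamma$ has $e_\Gamma$-core $\kappa_\Gamma$ and
$$\sum_{\Delta\text{ over }\Gamma}d_\Delta|\lambda_\Delta|=d_\Gamma(|\kappa_\Gamma|+e_\Gamma w_\Gamma).$$

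We call $\Gamma$ \emph{exceptional} if $\ell=2$ and $\sq^{d_\Gamma}\equiv3\pmod4$. For non-exceptional $\Gamma$, the number $\nu(\sq^{d_\Gamma h}-1)$ equals $a_\Gamma+\nu(h)$ if $e_\Gamma\mid h$, and is $0$ otherwise.

\section{Wreath products}\label{sec:wr}

\subsection{Data and their weights}

A \emph{datum} $\cD=(L,R,z,\iota,\phi)$ consists of a finite group $L$, a normal $\ell$-subgroup $R$, an element $z\in R\cap Z(L)$, a linear character $\iota$ of $L$ of $\ell$-power order, and an automorphism $\phi$ of $\ell'$-order preserving $R$, $z$ and $\iota$. For $\ell=2$ we also fix a $\phi$-invariant $z_0\in R\cap Z(L)$ with $z_0^2=1$, and put $\epsilon=\iota(z_0)$. For odd $\ell$ we put $\epsilon=1$.

Write $\bar L=L/R$. The \emph{weight} of $\cD$ is
\begin{equation}\label{eq:w}
w(\cD)=\frac1{|\bar L|}\sum_{(a,b)}\St_{\bar L}(\grp{a,b})\sum_\mu\omega_\mu(z)T^{d(\mu)}.
\end{equation}
Here $(a,b)\in\bar L\phi\times\bar L$ runs over the commuting pairs in $\bar L\rtimes\grp\phi$, and $\mu$ over the characters in $\Irr(R)$ fixed by $a$, by $b$ and by multiplication with $\iota$. By Lemma \ref{lem:st}, only pairs generating an $\ell'$-group contribute, and $w$ is multiplicative on direct products of data.

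The datum $\cD\wr\fS_k$ consists of $L\wr\fS_k$ and its subgroup $R^k$, with $z$, $z_0$ and $\phi$ extended diagonally. Its linear character is $\iota$ on each base factor and takes the value $\epsilon$ on transpositions.

For a possibly empty sequence $\bc=(c_1,\dots,c_r)$ of positive integers, put $|\bc|=\sum c_i$. Let $A_{\bc}=A_{c_1}\wr\dots\wr A_{c_r}\le\fS_{\ell^{|\bc|}}$, where $A_c$ is elementary abelian of order $\ell^c$ and acts regularly. By \cite[\S2]{AF90}, every transitive radical subgroup of a symmetric group is conjugate to some $A_{\bc}$, and $N(A_{\bc})/A_{\bc}\cong\prod\GL_{c_i}(\ell)$. Let $\cD_{\bc}$ be the datum obtained by restricting $\cD\wr\fS_{\ell^{|\bc|}}$ to the normalizer of $R\wr A_{\bc}$, with $R\wr A_{\bc}$ as its normal $\ell$-subgroup. Its quotient group is $\bar L\times\prod\GL_{c_i}(\ell)$. Put
$$\Psi(\cD;x)=\prod_{\bc}\ \sum_{r\ge0}w(\cD_{\bc}\wr\fS_r)\,x^{r\ell^{|\bc|}}.$$

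A \emph{weighted set} is a finite set $\Xi$ with a permutation $\beta$, a $\beta$-invariant function $d\colon\Xi\to\mathbb N$, and a function $\omega\colon\Xi\to\mathbb C^\times$ satisfying $\omega(\beta\Delta)=\iota(z)\omega(\Delta)$. We say that $\cD$ has \emph{type} $\Xi$ if
$$w(L,R,z^j,\iota^k,\phi^k)=\sum_{\Delta\in\Xi,\ \beta^k\Delta=\Delta}\omega(\Delta)^jT^{d(\Delta)}\qquad\text{for all }j,k\ge1.$$
Define
$$\Sym(\Xi;x)=\sum_{\bl}\prod_{\Delta\in\Xi}\big(\omega(\Delta)T^{d(\Delta)}x\big)^{|\lambda_\Delta|}\,T^{\nu(h(\lambda_\Delta))},$$
where $\bl$ runs over the $\beta$-invariant partition-valued functions on $\Xi$. Types may be formal differences, with $\Sym(\Xi_1-\Xi_2)=\Sym(\Xi_1)/\Sym(\Xi_2)$.

\begin{thm}\label{thm:wr}
If $\cD$ has type $\Xi$, then $\Psi(\cD;x)=\Sym(\Xi;x)$.
\end{thm}

The coefficients on both sides are polynomials in $T$. So it suffices to prove this for $T=t:=\ell^{2g}$, for every $g\geq0$.

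\subsection{Commutator equations}

Let
$$\pi=\pi_g=\grp{a,b,x_1,y_1,\dots,x_g,y_g\mid[a,b]\textstyle\prod_i[x_i,y_i]=1},$$
and let $\pi^w$ be the normal closure of the $x_i$ and $y_i$, so that $\pi/\pi^w\cong\Z^2$. A homomorphism from $\pi$ to a finite group is \emph{admissible} if it maps $\pi^w$ onto an $\ell$-group. A finite $\pi$-set is admissible if its permutation representation is. Let $\tau\colon\pi\to\Z$ send $a$ to $1$ and the other generators to $0$.

A \emph{solution} for $\cD$ is a tuple $(a,b,x_1,\dots,y_g)\in L\phi\times L^{2g+1}$ such that $[a,b]\prod_i[x_i,y_i]\,z=1$ and the induced homomorphism $\rho\colon\pi\to\bar L\rtimes\grp\phi$ is admissible. For a conjugation-invariant function $f$ on the subgroups of $\bar L\rtimes\grp{\phi}$, put
$$m(\cD,f)=\frac1{|L|}\sum_{\text{solutions}}\iota(b)\,f(\rho(\pi)).$$

Let $\Lambda=\iota(L)$ and $N=\Lambda\times R$. Let $\tilde L=(\Lambda\times L)\rtimes\Z$, where $1\in\Z$ acts by $(u,x)\mapsto(u\,\iota(x),\phi(x))$. Pulling back $\tilde L\to\bar L\rtimes\Z$ along $(\rho,\tau)$ gives an extension $E$ of $\pi$ by $N$. For $\mu\in\Irr(R)$, let $\tilde\mu=\mathrm{id}_\Lambda\times\mu\in\Irr(N)$. Then $\pi$ acts on $\Irr(R)$ through $E$, by conjugation with $\rho$ combined with multiplication by $\iota^{-\tau}$. We call $\rho$ \emph{unobstructed} if every invariant $\tilde\mu$ extends to $E$.

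This holds if $\rho(\pi)$ is an $\ell'$-group. Indeed, we may replace $\Z$ by a finite cyclic quotient. Then $N$ is an $\ell$-group and the image of $\pi$ has cyclic Sylow $\ell$-subgroups, so \cite[(6.28), (11.22), (11.31)]{Is76} apply.

\begin{lem}\label{lem:frob}
If $\rho$ is admissible and unobstructed, then
$$\frac1{|R|}\sum_{\text{solutions inducing }\rho}\iota(b)=\sum_{\mu\in\Irr(R)^\pi}\omega_\mu(z)\,t^{d(\mu)}.$$
\end{lem}

\begin{proof}
Let $S\in\mathbb CN$ be the sum of the values of the relator on all lifts to $E$ of the generators of $\pi$. The $\Lambda$-component of such a value is $\iota(b)$. Hence
$$|\Lambda|^{2g+2}\sum_{\text{solutions inducing }\rho}\iota(b)=\sum_{\mu\in\Irr(R)}\frac{\mu(1)}{|R|}\,\tilde\mu(Sz).$$
The element $S$ is a product of $g+1$ sums $\sum_{r,s\in N}[rx,sy]$, each commuting with $N$. Summing over $r$ first, or over $s$ first, Schur's lemma shows that such a sum annihilates the idempotent of $\tilde\mu$ unless both $x$ and $y$ fix $\tilde\mu$. If $\tilde\mu$ extends to $E$, the orthogonality relations show that each sum acts in the extension as the scalar $(|N|/\mu(1))^2$. The formula follows.
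\end{proof}

\begin{lem}\label{lem:mw}
$m(\cD,\St_{\bar L})=w(\cD)$ at $T=t$.
\end{lem}

\begin{proof}
If $\St_{\bar L}(\rho(\pi))\ne0$, then $\rho(\pi^w)=1$ and $\rho(\pi)$ is an abelian $\ell'$-group, by Lemma \ref{lem:st}(2). So $\rho$ is unobstructed. The actions of $\rho(\pi)$ and $\iota$ on $\Irr(R)$ commute and have coprime orders. Thus $\mu$ is $\pi$-invariant exactly when it is fixed by both. Now apply Lemma \ref{lem:frob}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wr}}

We evaluate $\sum_km(\cD\wr\fS_k,\St_{\bar L^k})x^k$ in two ways.

\begin{prop}\label{prop:first}
At $T=t$ we have $\Psi(\cD;x)=\sum_km(\cD\wr\fS_k,\St_{\bar L^k})\,x^k$.
\end{prop}

\begin{proof}
Let $W=\bar L\wr\fS_k$. By Lemma \ref{lem:st}(2),(3), we have $\St_{\bar L^k}(U)=\sum_Q\St_{W,Q}(U)$, summed over the radical subgroups $Q$ of $W$ with $Q\cap\bar L^k=1$.

Let $Q$ be such a subgroup. Then $N_W(Q)\cap\bar L^k=C_{\bar L^k}(Q)\cong\prod_iC_{\bar L}(P_i)$, where $P_i$ is the image in $\bar L$ of a point stabilizer in the $i$-th orbit of $Q$. This group has no non-trivial normal $\ell$-subgroup, so all $P_i$ are trivial. After conjugation we may therefore assume that $Q\le\fS_k$, and then $N_W(Q)=C_{\bar L^k}(Q)\rtimes N_{\fS_k}(Q)$.

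The elements of $N_{\fS_k}(Q)$ preserving every orbit form a normal subgroup $K$ of $N_W(Q)$, so $Q=\mrO_\ell(K)$. If $\hat Q$ is the product of the transitive constituents of $Q$, then $N_{\hat Q}(Q)\unlhd K$, whence $\hat Q=Q$. It follows that each constituent is radical in its symmetric group. So $Q$ is conjugate to a product $\prod_{\bc}A_{\bc}^{r_{\bc}}$.

These products are $\phi$-invariant and pairwise non-conjugate, and the non-radical ones have mark zero. By Lemma \ref{lem:st}(1), the class of $\prod A_{\bc}^{r_{\bc}}$ contributes $m(\cD',\St)$, where $\cD'=\prod_{\bc}\cD_{\bc}\wr\fS_{r_{\bc}}$. By Lemma \ref{lem:mw}, this equals $\prod_{\bc}w(\cD_{\bc}\wr\fS_{r_{\bc}})$.
\end{proof}

Let $\cS_g(x)=\sum_ks_kx^k/k!$, where $s_k$ is the number of admissible homomorphisms $\pi_g\to\fS_k$.

\begin{prop}\label{prop:second}
If $\cD$ has type $\Xi$, then at $T=t$,
$$\Psi(\cD;x)=\prod_O\cS_{g|O|}\Big(\prod_{\Delta\in O}\omega(\Delta)t^{d(\Delta)}x\Big),$$
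where $O$ runs over the $\beta$-orbits in $\Xi$, and the orbits occurring negatively have exponent $-1$.
\end{prop}

\begin{proof}
Let $\rho\colon\pi\to(\bar L\wr\fS_k)\rtimes\grp\phi$ be admissible and lie over $\phi^\tau$. It makes $\{1,\dots,k\}$ into an admissible $\pi$-set. For each orbit $\Omega$, with point stabilizer $\pi'$, it induces a homomorphism $\rho'\colon\pi'\to\bar L\rtimes\grp\phi$. For a fixed $\pi$-set, each family $(\rho')$ arises from $\prod_\Omega|\bar L|^{|\Omega|-1}$ homomorphisms $\rho$. Such a $\rho$ is admissible exactly when every $\rho'(\pi'\cap\pi^w)$ is an $\ell$-group. By Lemma \ref{lem:st}(4),
$$\St_{\bar L^k}(\rho(\pi))=\prod_\Omega\St_{\bar L}(\rho'(\pi')).$$
Assume that this is non-zero. Then each $\rho'$ factors through $\pi'/(\pi'\cap\pi^w)\cong\Z^2$ and has image of $\ell'$-order.

Suppose first that $\epsilon=1$. An invariant character $\mu_1\times\dots\times\mu_k$ of $R^k$ is determined by one $\pi'$-invariant component for each orbit. That component extends as explained before Lemma \ref{lem:frob}. Tensor induction of these extensions shows that $\rho$ is unobstructed, so Lemma \ref{lem:frob} applies.

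If $\epsilon=-1$, the same argument applies, but with an additional factor $\operatorname{sgn}(b)$. This factor is $1$ whenever an invariant character exists. To see this, split $\{1,\dots,k\}$ into two parts according to the value of $\omega_{\mu_i}(z_0)$. The generator $a$ interchanges the parts, and the other generators preserve them. By the defining relation, $[a,b]$ is even on each part. Hence $b$ has the same sign on both parts.

Fix an orbit $\Omega$, and write $\tau(\pi')=k'\Z$. The quotient $\Z^2$ of $\pi'$ has a basis on which $\tau$ takes the values $k'$ and $0$. If $\mu$ is the component at the base point, then the components along $\Omega$ all have defect $d(\mu)$. Their central characters at $z$ take the values $\omega_\mu(z)\iota(z)^i$, with $i$ equidistributed modulo $k'$. So $\Omega$ contributes
$$W(\Omega)=\Big(\prod_{i=0}^{k'-1}\iota(z)^i\Big)^{|\Omega|/k'}\ w(L,R,z^{|\Omega|},\iota^{k'},\phi^{k'})\big|_{T=t^{|\Omega|}}.$$
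By Proposition \ref{prop:first} and the exponential formula,
$$\log\Psi(\cD;x)=\sum_\Omega\frac{W(\Omega)\,x^{|\Omega|}}{|\Aut(\Omega)|},$$
summed over the isomorphism classes of transitive admissible $\pi$-sets.

Let $\pi$ act on $\Xi$ through $\beta^\tau$. By the definition of type, $W(\Omega)$ is the sum of $\prod_{o\in\Omega}\omega(f(o))t^{d(f(o))}$ over the equivariant maps $f\colon\Omega\to\Xi$, taken with the signs of $\Xi$. A $\pi$-set with an equivariant map to an orbit $O$ is the same as a set acted on by $\tau^{-1}(|O|\Z)$, and admissibility is preserved. This subgroup contains $\pi^w$. Geometrically, it arises from a cyclic covering of the torus, with the $g$ extra handles repeated on each sheet. So the pair $(\tau^{-1}(|O|\Z),\pi^w)$ is isomorphic to $(\pi_{g|O|},\pi_{g|O|}^w)$, and the assertion follows.
\end{proof}

Theorem \ref{thm:wr} is now a consequence of the next lemma.

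\begin{lem}
$\cS_g(x)=\sum_\lambda t^{\nu(h(\lambda))}x^{|\lambda|}$.
\end{lem}

\begin{proof}
Let $\cD$ be the trivial datum. Then $\cS_g=\Psi(\cD)$ by Proposition \ref{prop:first}. The empty sequence $\bc$ contributes $c(x)=\sum_r|\dz(\fS_r)|x^r$, which is the generating function of $\ell$-cores. The sequences starting with $i$ contribute $\Psi(\cD_{(i)};x^{\ell^i})$. All characters of $A_i$ have defect $i$, so the type of $\cD_{(i)}$ consists of some integer number $n_i$ of fixed points with $d=i$ and $\omega=1$. Proposition \ref{prop:second} gives
$$\cS_g(x)=c(x)\prod_{i\ge1}\cS_g(t^ix^{\ell^i})^{n_i}.$$
For $g=0$, the series $\cS_0$ is the generating function of partitions, and $\cS_0(x)=c(x)\cS_0(x^\ell)^\ell$. Hence $n_1=\ell$ and $n_i=0$ for $i>1$. So $\cS_g(x)=c(x)\cS_g(tx^\ell)^\ell$, and this recursion determines $\cS_g$. The asserted series satisfies the same recursion, by the decomposition of a partition into its $\ell$-core and $\ell$-quotient.
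\end{proof}

\section{Local structure of general linear and unitary groups}\label{sec:local}

Fix an $\ell$-element $z\in Z(\tG)$. Fix also $\iota,\xi\in\Irr(\tG/G)$, of $\ell$-power order and of $\ell'$-order respectively. If $e>1$, then $z$ and $\iota$ are trivial.

\subsection{Centric pairs}\label{sub:list}

We recall the results of \cite{AF90,An92,An93,An94} in the form given in \cite[\S3]{FLZ}. To each $\Gamma\in\cF'$ belongs a list of \emph{primitive} groups $R$. Each has a \emph{size} $\ell^\gamma$ and acts on a space of dimension $e_\Gamma d_\Gamma\ell^\gamma$. Let $C$ and $N$ be the centralizer and normalizer of $R$ on this space. There is a subgroup $M\unlhd N$ containing $R$ such that $[C,M]=1$, $C\cap M=Z(R)$ and $\det M$ is an $\ell$-group.

\begin{enumerate}[(a)]
\item Let $\Gamma$ be non-exceptional. For each $\gamma\geq0$ there is one group $R=Z_\Gamma E_\gamma$. It is the central product of a cyclic group $Z_\Gamma$ of order $\ell^{a_\Gamma}$ and an extraspecial group $E_\gamma$ of order $\ell^{2\gamma+1}$, with $\det E_\gamma=1$; for $\gamma=0$ we have $R=Z_\Gamma$. Here $C\cong\GL_{m_\Gamma}(\sq^{e\ell^{\alpha_\Gamma}})$, $M/R\cong\Sp_{2\gamma}(\ell)$ and $N=CM\grp v$. The element $v$ has determinant $1$ and induces $F$ on $C$. It induces an automorphism of order $e\ell^{\alpha_\Gamma}$ on $M$, and a similitude on $R/Z_\Gamma$.

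\item Let $\Gamma$ be exceptional, and put $a_0=\nu(q+\eta)$. Let $S$ be semidihedral of order $2^{a_0+2}$. Here $C\cong\GL_{d_\Gamma}(\sq)$ and $N=CM$. The primitive groups are:
\begin{itemize}
\item $\{\pm1\}$, of size $1$, with $M=R$;
\item $SE_{\gamma-1}$ for $\gamma\ge1$, of size $2^\gamma$, with $M/R\cong\Sp_{2\gamma-2}(2)$;
\item the extraspecial groups $E_\gamma^\pm$ for $\gamma\ge1$, other than $E_1^+$, of size $2^\gamma$, with $M/R\cong\GO^\pm_{2\gamma}(2)$.
\end{itemize}
All of these have determinant $1$, except for $\{\pm1\}$ and $S$.
\end{enumerate}

The \emph{basic subgroups} for $\Gamma$ are the groups $R\wr A_{\bc}$, of size $\ell^{\gamma+|\bc|}$, except that $\{\pm1\}\wr A_{\bc}$ with $c_1=1$ is omitted in case (b). The centralizer of $R\wr A_{\bc}$ is a diagonal copy of $C$, and its normalizer quotient is $N/R\times\prod\GL_{c_i}(\ell)$. Up to conjugacy, a basic subgroup has one canonical character belonging to $\Gamma$. Its stabilizer in $N$ is $CM\grp{v^{d_\Gamma}}$ in case (a), and $N$ in case (b).

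In case (a), for a basic subgroup of size $\ell^\delta$, the semisimple label of this character of $C$ consists of $\ell^\delta$-th powers of elements of $\Gamma$. The power appears because the basic subgroup has a normal abelian subgroup with centralizer $C^{\ell^\delta}$, and permutes the factors transitively. The Brauer homomorphism sends the $\ell^\delta$-fold tensor power of a block idempotent to the idempotent whose coefficients are the $\ell^\delta$-th powers of the original ones.

Every centric pair of $\tB$ with $\mrO_\ell(A)=1$ is conjugate to exactly one pair $(Q,\theta)$ of the following form. The group $Q$ is a product of basic subgroups, with $r(\Gamma,R,\bc)$ copies of $R\wr A_{\bc}$ belonging to $\Gamma$ and total size $w_\Gamma$ for each $\Gamma$. It acts trivially on a complementary subspace. The character $\theta$ is the product of the canonical characters of the factors and of the defect zero character labelled by the cores $\kappa_\Gamma$. The group $N_{\tG}(Q,\theta)$ is the corresponding direct product of wreath products.

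We also need the following facts about centralizers; see \cite[\S3, \S5.B]{FLZ}. Let $Q$ be radical, and suppose that $QC_{\tG}(Q)/Q$ has a character of defect zero. Then
\begin{equation}\label{eq:cent}
\det C_{\tG}(Q)\supseteq\mrO_{\ell'}(\fZ),\qquad C_{\tG}(Q)=Z(Q)\,C^0,
\end{equation}
where $C^0$ consists of the elements of $C_{\tG}(Q)$ whose determinant has $\ell'$-order.

\subsection{The action of linear characters}

Let $\Gamma$ lie in a $\xi$-orbit of length $o$, and put $\xi'=\xi^o$. Then $\xi's=F^j(s)$ for all $s\in\Gamma$ and some $j$. As $\xi'$ has $\ell'$-order, $j$ is divisible by $\ell^{\alpha_\Gamma}$.

For each primitive group $R$ of $\Gamma$ we define a datum
$$\cD_R=(M\rtimes\grp{v^{d_\Gamma}},R,z,\iota,v^{j})\ \text{ in case (a)},\qquad \cD_R=(M,R,z,\iota,1)\ \text{ in case (b)}.$$
Here $v$ is regarded as an automorphism of $M$, and $z_0=-1$ if $\ell=2$. The sign of $j$ depends on conventions, and will not matter.

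Suppose that $\xi$ fixes $\tB$. Multiplication by $\xi$ commutes with the Brauer correspondence. So it fixes the class of $(Q,\theta)$ exactly when $r(\xi\Gamma,R,\bc)=r(\Gamma,R,\bc)$ for all $\Gamma$, $R$ and $\bc$. In that case, let $\cD_{Q,\theta}$ be the product of the data $(\cD_R)_{\bc}\wr\fS_{r(\Gamma,R,\bc)}$, but with the following automorphism $\phi$. It shifts the factors cyclically along each $\xi$-orbit, and $\phi^o$ acts on the factors belonging to $\Gamma$ as the automorphism of $\cD_R$. The normal $\ell$-subgroup of $\cD_{Q,\theta}$ is $Q$, and its quotient group is the automizer of $(Q,\theta)$.

\begin{lem}\label{lem:ext}
In this situation $\theta$ has an extension $\tilde\theta$ to $N_{\tG}(Q,\theta)/Q$ such that $\xi\tilde\theta$ is carried to $\tilde\theta$ by an element of $N_{\tG}(Q)$ inducing $\phi$.
\end{lem}

\begin{proof}
By transporting extensions along the $\xi$-orbits, it suffices to treat $\xi'$ and the factors belonging to one $\Gamma$. Since $\xi'$ permutes $\Gamma$ freely, its order divides $d_\Gamma$. The permutation matrices in the normalizer have determinant $(\pm1)^{d_\Gamma}$, so $\xi'$ is trivial on them. It is also trivial on $M$ and on $v$. In case (b), extend the canonical character of a basic subgroup trivially over $M$ and the permutation matrices. This extension is fixed by $\xi'$.

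In case (a), consider first the basic subgroup $Z_\Gamma$. The $e_\Gamma$ extensions of its canonical character to its stabilizer induce the $e_\Gamma$ weights of the block. Each of these weights is fixed by $\xi'$, by \cite[Prop.~5.12]{Fe19}. So each extension is fixed by $\xi'$ followed by conjugation with $v^{j}$.

For a basic subgroup of size $\ell^\delta$, the character $\xi'$ restricts to $\xi'^{\ell^\delta}$ on $C$, and $(\xi's)^{\ell^\delta}=F^j(s^{\ell^\delta})$. So the previous paragraph applies to its canonical character, with the same $j$. We extend the resulting character trivially over $M$ and the permutation matrices.

Finally, in both cases, take the canonical extension to the wreath product with $\fS_{r(\Gamma,R,\bc)}$.
\end{proof}

\subsection{Types of primitive groups}

\begin{lem}\label{lem:sp}
Let $V$ be a symplectic space over $\F_\ell$, and let $u_1,u_2\in\F_\ell^\times$. Let $U=\grp{a,b}$, where $(a,b)$ runs over the commuting pairs of similitudes with multipliers $u_1,u_2$. Then
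$$\sum_{(a,b)}\St_{\Sp(V)}(U)=|\Sp(V)|,\qquad\text{and if $V\neq0$,}\quad\sum_{(a,b)}\St_{\Sp(V)}(U)\,|V^U|=0.$$
For $V=0$, the similitude group is understood to be $\F_\ell^\times$.
\end{lem}

\begin{proof}
A change of basis in $\Z^2$ shows that the first sum depends only on $J=\grp{u_1,u_2}$. The Steinberg character is the only defect zero character of $\Sp(V)$. So the group of similitudes with multiplier in $J$ has $|J|$ characters of defect zero. The first formula now follows from \eqref{eq:KR} by induction on $|J|$.

By \cite{Qu78}, we have $\St_{\Sp(V)}(U)=\sum_W\mu(0,W)$. Here $W$ runs over the $U$-invariant totally isotropic subspaces, and $\mu$ is the M\"obius function of their poset. Suppose that $U$ fixes a vector $y\ne0$. The subspaces $W\le y^\perp$ contribute zero, by the contraction $W\le W+\grp y\ge\grp y$. For $W\not\le y^\perp$, Weisner's theorem gives $\mu(0,W)=-\sum_l\mu(l,W)$, summed over the invariant lines $l\le W$ outside $y^\perp$. Therefore
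$$\St_{\Sp(V)}(U)=-\sum_{l}\St_{\Sp(l^\perp/l)}(U),$$
summed over all $U$-invariant lines outside $y^\perp$. The group $\Sp(V)$ is transitive on the pairs $(y,l)$. The stabilizer of such a pair in the similitude group is the similitude group of $l^\perp/l$. By the first formula, the non-zero vectors contribute $-|\Sp(V)|$ to the second sum, while the zero vector contributes $|\Sp(V)|$.
\end{proof}

Let $\Xi_{\Gamma,\gamma}$ be the set of $\Delta\in\cF$ over $\Gamma$ with $d_\Delta=e_\Gamma d_\Gamma\ell^\gamma$. It is a weighted set, with $\beta$ the multiplication by $\iota\xi'$, $d(\Delta)=\nu(\sq^{d_\Delta}-1)$ and $\omega(\Delta)=\omega_\Delta(z)$. If $\gamma=0$ and $e_\Gamma>1$, we add $e_\Gamma$ fixed points with $d=a_\Gamma$ and $\omega=1$.

\begin{prop}\label{prop:type}
If $\Gamma$ is non-exceptional and $R=Z_\Gamma E_\gamma$, then $\cD_R$ has type $\Xi_{\Gamma,\gamma}$.
\end{prop}

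\begin{proof}
The $\ell'$-part of $\grp v$ has order $e$ and acts freely on the non-trivial characters of $Z_\Gamma$. Let $I=\grp{v^{d_\Gamma}}$, of order $e_\Gamma$. For $\gamma=0$, formula \eqref{eq:w} counts the $I$-orbits of non-trivial characters of $Z_\Gamma$ once each, and the trivial character $e_\Gamma$ times. All of them have defect $a_\Gamma$.

Let $\gamma\ge1$, and sort the characters of $R$ by the character $\zeta$ of $Z_\Gamma$ below them. Since $\iota$ is trivial on $E_\gamma$, a power of $\iota$ fixes a character of $R$ exactly when it fixes $\zeta$.

If $\zeta$ is not faithful, then the characters over it are linear and form a torsor under $V=\Irr(R/Z_\Gamma)$. An $\ell'$-group $U$ fixing $\zeta$ fixes $|V^U|$ of them. So these characters contribute zero, by Lemma \ref{lem:sp}.

If $\zeta$ is faithful, then there is one character over it, of defect $a_\Gamma+\gamma$. A pair $(a,b)$ fixing it must act through $\Sp_{2\gamma}(\ell)$. By Lemma \ref{lem:sp}, each invariant $I$-orbit of faithful characters $\zeta$ is counted once.

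Now regard $Z_\Gamma$ as a subgroup of the Sylow $\ell$-subgroup $P$ of the cyclic torus of order $|\sq^{e_\Gamma d_\Gamma\ell^\gamma}-1|$. Then $|P|=\ell^{a_\Gamma+\gamma}$. Fix $s\in\Gamma$. The orbits $\Delta$ over $\Gamma$ with $d_\Delta\mid e_\Gamma d_\Gamma\ell^\gamma$ correspond to the $F^{d_\Gamma}$-orbits on $\Irr(P)$. Multiplication by $\xi'$ corresponds to the action of $F^{-j}$.

For $\gamma=0$ we have $P=Z_\Gamma$, which gives the assertion. For $\gamma\ge1$, the orbits in $\Xi_{\Gamma,\gamma}$ correspond to the faithful characters of $P$. Their $F^{e_\Gamma d_\Gamma}$-orbits are the fibres of restriction to $Z_\Gamma$. So restriction gives a bijection onto the $I$-orbits of faithful characters $\zeta$. It commutes with $F$ and with multiplication by $\iota$, and it preserves the value at $z$.
\end{proof}

\section{An equivariant count}\label{sec:eq}

For a block $\tB$ of $\tG$ fixed by $\xi$, put
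$$\bk^{\iota,\xi}(\tB)=\sum_{\chi\in\Irr(\tG,\tB),\ \iota\chi=\xi\chi=\chi}\omega_\chi(z)T^{d(\chi)},\qquad
\bw^{\iota,\xi}(\tB)=\sum_{(Q,\theta)}w(\cD_{Q,\theta}).$$
The second sum is over the pairs of \S\ref{sub:list} whose class is fixed by $\xi$. By \eqref{eq:fusion} and Lemma \ref{lem:irr}, we have $\bw^{1,1}(\tB)=\bw(\tG,\tB)$.

\begin{thm}\label{thm:eq}
$\bk^{\iota,\xi}(\tB)=\bw^{\iota,\xi}(\tB)$.
\end{thm}

\begin{proof}
Both sides are products over the $\xi$-orbits on $\cF'$. Consider an orbit of length $o$ containing $\Gamma$. An invariant label is determined by its part over $\Gamma$. Likewise, by Lemma \ref{lem:st}(4), the sum \eqref{eq:w} for $o$ cyclically permuted factors reduces to the sum for one factor and $\phi^o$. On both sides, $z$ and $T$ are thereby replaced by $z^o$ and $T^o$. So it suffices to compare the generating functions $K_\Gamma(x)$ and $W_\Gamma(x)$ of the factors for $\Gamma$ and $\xi'$, in which $x$ marks $w_\Gamma$.

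Let $\Gamma$ be non-exceptional. In \eqref{eq:hook}, replace $\lambda_\Gamma$ by its $e_\Gamma$-quotient. This gives
$$K_\Gamma(x)=\prod_{\gamma\ge0}\Sym(\Xi_{\Gamma,\gamma};x^{\ell^\gamma}).$$
On the other hand, $W_\Gamma(x)=\prod_{\gamma\geq0}\Psi(\cD_{Z_\Gamma E_\gamma};x^{\ell^\gamma})$ by \S\ref{sub:list}. The two agree by Theorem \ref{thm:wr} and Proposition \ref{prop:type}.

Now let $\Gamma$ be exceptional. Then $\iota^2=1$ and $z=\pm1$, and $\xi'$ acts trivially on the orbits over $\Gamma$. The omitted basic subgroups are the groups $D_8\wr A_{\bc}$, where $D_8=\{\pm1\}\wr A_1$. Writing $\cD_{D_8}=(\cD_{\{\pm1\}})_{(1)}$, we obtain
$$W_\Gamma(x)=\Psi(\cD_{D_8};x^2)^{-1}\prod_{R\text{ primitive}}\Psi(\cD_R;x^{\operatorname{size}(R)}).$$
We determine the types as in the proof of Proposition \ref{prop:type}.

\emph{Size $1$.} The type of $\{\pm1\}$ is $\Xi_{\Gamma,0}=\{\Gamma,-\Gamma\}$, with $d=1$.

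\emph{Size $2$.} The types of $S$ and $D_8$ are $\Irr(S)$ and $\Irr(D_8)$. By Lemma \ref{lem:sp}, the type of $E_1^-=Q_8$ consists of its faithful character. This cancels the faithful character of $D_8$: both have defect $2$, are fixed by $\iota$, and are non-trivial on $-1$. The non-linear characters of $S$ are induced from the cyclic subgroup of order $2^{a_0+1}$, and they form the weighted set $\Xi_{\Gamma,1}$. So the total type in size $2$ is $\Xi_{\Gamma,1}+\Lin(S)-\Lin(D_8)$.

\emph{Size $2^\gamma$ with $\gamma\ge2$.} The character $\iota$ is trivial on these groups. By Lemma \ref{lem:sp}, the type of $SE_{\gamma-1}$ consists of its $2^{a_0-1}$ faithful characters, which have defect $a_0+\gamma$. The set $\Xi_{\Gamma,\gamma}$ also has $2^{a_0-1}$ elements with $d=a_0+\gamma$. They are fixed by $\iota$ and have $\omega_\Delta(-1)=-1$. So the type of $SE_{\gamma-1}$ is $\Xi_{\Gamma,\gamma}$.

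The faithful character of $E_\gamma^\pm$ contributes zero. Indeed, the only defect zero character of $\Omega^\pm_{2\gamma}(2)$ is invariant in $\GO^\pm_{2\gamma}(2)$, so the latter group has none. The linear characters of $E_\gamma^+$ and $E_\gamma^-$ together contribute some integer number $n_\gamma$ of fixed points, with $d=2\gamma+1$ and $\omega=1$. The number $n_\gamma$ depends only on $\gamma$.

We turn to $K_\Gamma$. By \eqref{eq:hook}, the orbits other than $\pm\Gamma$ contribute $\prod_{\gamma\ge1}\Sym(\Xi_{\Gamma,\gamma};x^{2^\gamma})$. Suppose that a partition $\lambda$ attached to $\Gamma$ or $-\Gamma$ has $2$-core $\kappa$ and $2$-quotient $(\lambda',\lambda'')$. It contributes the defect
$$|\kappa|+(a_0+2)(|\lambda'|+|\lambda''|)+\nu(h(\lambda')h(\lambda'')).$$
In $\Sym(\Xi_{\Gamma,0};x)$, it contributes the same expression with $3$ in place of $a_0+2$. The sets $\Lin(S)$ and $\Lin(D_8)$ each have four points with $\omega=1$, on which $\grp\iota$ acts freely, and their defects are $a_0+2$ and $3$ respectively. Hence the orbits $\pm\Gamma$ contribute
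$$\Sym(\Xi_{\Gamma,0};x)\,\Sym(\Lin(S)-\Lin(D_8);x^2).$$
Theorem \ref{thm:wr} now gives
$$W_\Gamma(x)=K_\Gamma(x)\prod_{\gamma\ge2}\Big(\sum_\lambda T^{(2\gamma+1)|\lambda|+\nu(h(\lambda))}x^{2^\gamma|\lambda|}\Big)^{n_\gamma}.$$

Take $\Gamma=\{1\}$, $z=1$, $\iota=\xi=1$ and $T=1$. Then \eqref{eq:sum}, applied to the principal blocks of all the groups $\GL_m(\sq)$, gives $W_\Gamma=K_\Gamma$. Hence every $n_\gamma$ is zero, and the theorem follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $P$ be a cyclic $\ell$-group and $V=\F_\ell P$ its regular module. Any group $K$ with a homomorphism to $P$ acts on $V$. For $\lambda\in\Irr(V)$, its stabilizer $K_\lambda$ is a normal subgroup of $K$. In the next two lemmas, $z$ is a central $\ell$-element of $K$ mapping to $1\in P$.

\begin{lem}\label{lem:V}
Let $H$ be the kernel of $K\to P$, and let $B$ be a union of blocks of $K$. Then $1_B$ is a central idempotent of $V\rtimes K$, and
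$$\bw(V\rtimes K,B)=T^{\nu(|V|)}\sum_{\lambda\in\Irr(V)/K}\bw(K_\lambda,B).$$
The same formula holds for $\bk$.
\end{lem}

\begin{proof}
The idempotent $1_B$ is supported on $\ell'$-elements. Its support therefore lies in $H$, which centralizes $V$. The formula for $\bk$ is Clifford theory.

For $\bw$, we may restrict to chains containing $V$. These correspond to the chains $\sigma$ of $K$. The characters of $V\rtimes K_\sigma$ over $\lambda$ correspond to the characters of $(K_\lambda)_\sigma$. This correspondence preserves the block condition and raises defects by $\nu(|V|)$. It matches the $VQ_0$-projective characters with the $(Q_0\cap K_\lambda)$-projective ones.

Now collect the chains according to $R=Q_0\cap K_\lambda$. By Lemma \ref{lem:st}(3), they form the virtual $N_{K_\lambda}(R)$-set $\St_{K_\lambda,R}$. This gives the formula.
\end{proof}

\begin{lem}\label{lem:cliff}
For $\chi\in\Irr(K)$, let $S_\chi$ be its stabilizer in $\Irr(P)$. There is a function $f$ from the subgroups of $\Irr(P)$ to $\mathbb Q[T,T^{-1}]$, independent of $K$, such that
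$$\sum_{\psi\in\Irr(V\rtimes K)}\omega_\psi(z)T^{d(\psi)}=\sum_{\chi\in\Irr(K)}f(S_\chi)\,\omega_\chi(z)T^{d(\chi)}.$$
Both sums may be restricted to a union of blocks. They may also be restricted to the characters fixed by an $\ell'$-group, either of linear characters of $K$ or of automorphisms of $K$ over $P$.
\end{lem}

\begin{proof}
Put $r_\lambda=|P:P_\lambda|$ and $s_\lambda=|S\cap\Irr(P/P_\lambda)|$. Clifford theory for $V\unlhd V\rtimes K$, and for the cyclic quotient $K/K_\lambda$, gives the formula with
$$f(S)=T^{\nu(|V|)}\sum_{\lambda\in\Irr(V)}(s_\lambda/r_\lambda)^2\,T^{\nu(s_\lambda/r_\lambda)}.$$
For the last assertion, note that an $\ell'$-group commuting with a transitive $\ell$-group acts trivially. So such a group fixes $\chi$ exactly when it fixes the constituents of the restriction of $\chi$ to $K_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\tG/H=P\times P'$, where $P$ is an $\ell$-group and $P'$ an $\ell'$-group. Let $z\in Z(H)\le Z(\tG)$ be an $\ell$-element. Let $B$ be the union of an $\Irr(\tG/H)$-orbit of blocks of $\tG$. Then $1_B$ is the sum of a single $\tG$-orbit of block idempotents of $H$, and every block of $H$ occurs in this way. Conjugate blocks have the same $\bk$ and the same $\bw$. So it suffices to prove that $\bk(H,B)=\bw(H,B)$.

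Let $X$ be the preimage of $P$ in $\tG$. Let $V=\F_\ell P$, $Y=V\rtimes X$ and $\tilde Y=V\rtimes\tG$. Each $X_\lambda$ contains $H$, and $X_\lambda=H$ for some $\lambda$. By Lemma \ref{lem:V} and induction on $|P|$, it suffices to prove that
\begin{equation}\label{eq:goal}
\bk(Y,B)=\bw(Y,B).
\end{equation}

\emph{Step 1: the centric pairs of $Y$.} Consider a centric pair of $Y$ whose automizer $A$ has $\mrO_\ell(A)=1$. It has the form $(VQ,\theta')$, where $Q$ is radical in $X$, hence in $\tG$, and $\theta'\in\dz(QC_H(Q)/Q)$. The stabilizer of $\theta'$ in the $\ell$-group $QC_X(Q)/QC_H(Q)$ is a normal subgroup of $A$, so it is trivial. Therefore $\theta'$ induces to a defect zero character of $QC_X(Q)/Q$, and $QC_{\tG}(Q)/Q$ also has a character of defect zero. Now \eqref{eq:cent} gives
$$QC_X(Q)=QC_H(Q)\qquad\text{and}\qquad\tG=XC_{\tG}(Q).$$
So these pairs correspond to the centric pairs $(Q,\theta')$ of $X$ whose automizer has no non-trivial normal $\ell$-subgroup, and the automizers agree.

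Let $\theta\in\dz(QC_{\tG}(Q)/Q)$ lie over $\theta'$. The automizers of $(Q,\theta)$ and $(Q,\theta')$ are both subgroups of $\bar N=N_{\tG}(Q)/QC_{\tG}(Q)$. They have the same $\ell$-subgroups, because an $\ell$-group commuting with a transitive $\ell'$-group acts trivially. In particular, they have the same $\mrO_\ell$.

\emph{Step 2: passage from $Y$ to $\tilde Y$.} Apply Lemma \ref{lem:irr} and the Clifford correspondence to \eqref{eq:fusion}. Then $\bw(Y,B)$ is the sum of $(-1)^{|\sigma|}\omega_\mu(z)T^{d(\mu)}$ over the $X$-classes of tuples $(Q,\sigma,\mu,\psi)$ of the following kind. Here $\sigma$ is a chain in $\bar N$ starting at $1$, and $\mu\in\Irr(VQ)$. The character $\psi\in\Irr(N_X(Q)_{\sigma,\mu}/Q)$ lies over a character $\theta'$ as in Step 1 that is fixed by the last term of $\sigma$.

Define such tuples for $\tG$ in the same way. The group $C_{\tG}(Q)$ fixes $\sigma$ and $\mu$, and it maps onto $P'$. So the classes of triples $(Q,\sigma,\mu)$ are the same for $X$ and $\tG$, and their stabilizers differ by the cyclic quotient $P'$.

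An $\Irr(P')$-orbit of characters with stabilizer of order $s$ gives $s$ constituents on restriction. Hence the sum for $Y$ is $|P'|^{-1}\sum_{\xi_1,\xi_2\in\Irr(P')}$ of the sum over the $\tG$-classes of tuples fixed by $\xi_1$ and $\xi_2$. In the same way, $\bk(Y,B)$ is expressed through the characters of $\tilde Y$ fixed by $\xi_1$ and $\xi_2$. Since $\grp{\xi_1,\xi_2}$ is cyclic, it suffices to compare the parts fixed by a single $\xi\in\Irr(P')$. We may do so for one $\xi$-invariant block $\tB$ of $\tG$ at a time.

\emph{Step 3: the fixed parts.} Let $(Q,\theta)$ be a pair of $\tB$ whose class is fixed by $\xi$, and let $A$ be its automizer. By Lemma \ref{lem:ext}, the characters over $\theta$ are the products of $\tilde\theta$ with the characters of $A_{\sigma,\mu}$, and $\xi$ acts on them as $\phi$. By Brauer's permutation lemma, the $\xi$-fixed tuples for $(Q,\theta)$ contribute
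$$\frac1{|A|}\sum_{(a,b)}\St_A(\grp{a,b})\sum_{\mu\in\Irr(VQ)^{\grp{a,b}}}\omega_\mu(z)T^{d(\mu)},$$
where $(a,b)\in A\phi\times A$ runs over the commuting pairs. Only pairs generating an $\ell'$-group contribute. So Lemma \ref{lem:cliff} applies to the inner sum, with $K=Q$. It also applies, with $K=\tG$ and the same function $f$, to the $\xi$-fixed characters of $\tilde Y$.

The subgroups of $\Irr(P)$ are cyclic and form a chain. So there are coefficients $f_\iota\in\mathbb Q[T,T^{-1}]$ such that $f(S)=\sum_{\iota\in S}f_\iota$ for every subgroup $S$. The two $\xi$-fixed parts are therefore
$$\sum_{\iota\in\Irr(P)}f_\iota\,\bw^{\iota,\xi}(\tB)\qquad\text{and}\qquad\sum_{\iota\in\Irr(P)}f_\iota\,\bk^{\iota,\xi}(\tB).$$
They are equal by Theorem \ref{thm:eq}. This proves \eqref{eq:goal}, and hence the projective form of the conjecture for $H$.

Finally, let $Z\le Z(H)$. Factoring out $\mrO_{\ell'}(Z)$ merely selects certain blocks and changes neither side of \eqref{eq:def}. So assume that $Z$ is an $\ell$-group. Averaging over $z\in Z$ selects the characters trivial on $Z$. We may restrict to chains containing $Z$, and these correspond to the chains of $H/Z$. The block conditions and relative projectivity correspond, and all defects drop by $\nu(|Z|)$. Hence the ordinary weight conjecture holds for every $\ell$-block of $H/Z$.
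\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\setlength{\itemsep}{-2pt}
\small

\bibitem{AF90} J. L. Alperin, P. Fong, Weights for symmetric and general linear groups. \emph{J. Algebra} \textbf{131} (1990), 2--22.

\bibitem{An92} J. An, 2-weights for general linear groups. \emph{J. Algebra} \textbf{149} (1992), 500--527.

\bibitem{An93} J. An, 2-weights for unitary groups. \emph{Trans. Amer. Math. Soc.} \textbf{339} (1993), 251--278.

\bibitem{An94} J. An, Weights for classical groups. \emph{Trans. Amer. Math. Soc.} \textbf{342} (1994), 1--42.

\bibitem{An05} J. An, Uno's invariant conjecture for the general linear and unitary groups in nondefining characteristics. \emph{J. Algebra} \textbf{284} (2005), 462--479.

\bibitem{Br86} M. Brou\'e, Les $\ell$-blocs des groupes $\GL(n,q)$ et $\mathrm U(n,q^2)$ et leurs structures locales. S\'eminaire Bourbaki, exp.~640, \emph{Ast\'erisque} \textbf{133--134} (1986), 159--188.

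\bibitem{Da94} E. C. Dade, Counting characters in blocks, II. \emph{J. Reine Angew. Math.} \textbf{448} (1994), 97--190.

\bibitem{Ea04} C. W. Eaton, The equivalence of some conjectures of Dade and Robinson. \emph{J. Algebra} \textbf{271} (2004), 638--651.

\bibitem{Fe19} Z. Feng, The blocks and weights of finite special linear and unitary groups. \emph{J. Algebra} \textbf{523} (2019), 53--92.

\bibitem{FLZ} Z. Feng, C. Li, J. Zhang, Equivariant correspondences and the inductive Alperin weight condition for type $\mathsf A$. \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 8365--8433.

\bibitem{FS82} P. Fong, B. Srinivasan, The blocks of finite general linear and unitary groups. \emph{Invent. Math.} \textbf{69} (1982), 109--153.

\bibitem{Is76} I. M. Isaacs, \emph{Character Theory of Finite Groups}. Academic Press, New York, 1976.

\bibitem{KLLS} R. Kessar, M. Linckelmann, J. Lynd, J. Semeraro, Weight conjectures for fusion systems. \emph{Adv. Math.} \textbf{357} (2019), 106825.

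\bibitem{KMS} R. Kessar, G. Malle, J. Semeraro, Weight conjectures for $\ell$-compact groups and spetses. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{57} (2024).

\bibitem{KR89} R. Kn\"orr, G. R. Robinson, Some remarks on a conjecture of Alperin. \emph{J. London Math. Soc.} \textbf{39} (1989), 48--60.

\bibitem{Me78} A. D. Mednykh, Determination of the number of nonequivalent coverings over a compact Riemann surface. \emph{Soviet Math. Dokl.} \textbf{19} (1978), 318--320.

\bibitem{OU95} J. B. Olsson, K. Uno, Dade's conjecture for symmetric groups. \emph{J. Algebra} \textbf{176} (1995), 534--560.

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture. Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Qu78} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group. \emph{Adv. Math.} \textbf{28} (1978), 101--128.

\bibitem{Ro96} G. R. Robinson, Local structure, vertices and Alperin's conjecture. \emph{Proc. London Math. Soc.} \textbf{72} (1996), 312--330.

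\bibitem{Ro00} G. R. Robinson, Dade's projective conjecture for $p$-solvable groups. \emph{J. Algebra} \textbf{229} (2000), 234--248.

\bibitem{Ro04} G. R. Robinson, Weight conjectures for ordinary characters. \emph{J. Algebra} \textbf{276} (2004), 761--775.

\bibitem{Ros24} D. Rossi, Counting conjectures and $e$-local structures in finite reductive groups. \emph{Adv. Math.} \textbf{436} (2024), 109403.

\bibitem{Ru25} L. Ruhstorfer, The Alperin--McKay and Brauer's height zero conjecture for the prime 2. \emph{Ann. of Math. (2)} \textbf{201} (2025).

\bibitem{Tu10} V. Turaev, Sections of fiber bundles over surfaces and TQFTs. \emph{Quantum Topol.} \textbf{1} (2010), 275--319.

\end{thebibliography}
\end{document}
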